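\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\PG{{\rm PG}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{The $\left(\frac{q^n-1}{q-1}\right)$-ovoids of $\cW(2n+1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ceria and Pavese found, for $q$ even, an elliptic quadric which is a $\left(\frac{q^n-1}{q-1}\right)$-ovoid of the symplectic polar space $\cW(2n+1,q)$ without polarizing to it. We study $m$-ovoids with this parameter over all finite fields. We prove that for $n \ge 2q^6$ they exist if and only if $q$ is even, or $n$ is even, or $q \equiv 1 \pmod 4$. In the first two cases $n \ge 2$ suffices, and in all three cases we obtain at least $q^{nq^{n-1}/2-2n^2-5n-4}$ isomorphism classes. We also determine all quadrics that are $m$-ovoids of $\cW(2n+1,q)$. They form $\lfloor n/2 \rfloor+1$ classes if $q$ is even and one class if $q$ is odd and $n$ is even, whereas there are none if both $q$ and $n$ are odd.
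\end{abstract}

\section{Introduction}

Let $\omega$ be a non-degenerate alternating form on a vector space $V$ of dimension $2n+2$ over $\F_q$. Its totally isotropic subspaces make up the symplectic polar space $\cW(2n+1,q)$, and the maximal ones, of vector dimension $n+1$, are the {\em generators}. A non-empty set $\cX$ of points of $\PG(V)$ is an {\em $m$-ovoid} if each generator contains exactly $m$ of its points. The notion goes back to Thas and to Shult and Thas \cite{ST}. By \cite{Thas}, the value $m=1$ occurs only for $n=1$ and $q$ even. It is shown in \cite{BKLP} that an $m$-ovoid satisfies
\begin{equation}\label{eq:char}
|\cX| = m(q^{n+1}+1), \qquad
|\cX \cap P^\perp| =
\begin{cases}
m(q^n+1)-q^n & \mbox{if } P \in \cX,\\
m(q^n+1) & \mbox{if } P \notin \cX.
\end{cases}
\end{equation}
Examples have been obtained by field reduction \cite{K} and from self-dual partial difference sets \cite{FWX}. In the other direction, Zou \cite[Corollary 2.7]{Zou} recently proved that $4$ divides $m(q^n-1)$ when $q$ is odd.

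Throughout, $n \ge 2$ and $\theta_n = \frac{q^n-1}{q-1}$. A $\theta_n$-ovoid has the size and the hyperplane intersection numbers of an elliptic quadric. If $q$ is even, an elliptic quadric polarizing to $\cW(2n+1,q)$ is a $\theta_n$-ovoid. If $n$ is even, so is the quadric obtained by field reduction from a Hermitian variety of $\PG(n,q^2)$, see \cite{K}. Cossidente and Pavese \cite{CP,CP1} gave further examples with $q$ and $n$ both even. For every even $q$, Ceria and Pavese \cite{CeP} found an elliptic quadric that is a $\theta_n$-ovoid but does not polarize to $\cW(2n+1,q)$, as well as a $(q+1)$-ovoid of $\cW(5,q)$ that is not a quadric. We know of no earlier example with $q$ and $n$ both odd. In that case Zou's condition excludes $q \equiv 3 \pmod 4$, but says nothing about $q \equiv 1 \pmod 4$.

In Subsection~\ref{sub:blocks} we assemble $\theta_n$-ovoids from pieces that can be chosen independently of each other. This works at once if $q$ or $n$ is even, see Theorem~\ref{first}. Otherwise one needs a piece of odd size. In Subsection~\ref{sub:odd} we construct it, and deduce that $\cW(2n+1,q)$ has a $\theta_n$-ovoid for every $q \equiv 1 \pmod 4$ and every odd $n \ge 2q^6$, see Theorem~\ref{second}. Hence, for each $q$, the existence problem is solved for all but finitely many $n$, and Zou's condition is the only obstruction in large rank (Corollary~\ref{cor:exist}). We do not settle the remaining cases, namely $q \equiv 1 \pmod 4$ with $n$ odd and $3 \le n < 2q^6$. In Section~\ref{iso} we show that the number of non-isomorphic examples is doubly exponential in $n$. Finally, in Section~\ref{quadrics} we classify the quadrics that are $m$-ovoids, for all $n$, $q$ and $m$. For $q$ even, the polarizing quadric and the quadric of \cite{CeP} are the first two of exactly $\lfloor n/2\rfloor+1$ classes. For $q$ and $n$ odd there is no such quadric, so the examples of Theorem~\ref{second} have no quadric counterpart.

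\section{Constructions}

Fix a non-trivial additive character $\psi$ of $\F_q$. For a complex function $f$ on a symplectic space $(V,\omega)$ put
\[
\widehat f(v') = |V|^{-1/2} \sum_{v \in V} f(v)\,\psi(\omega(v,v')).
\]
By orthogonality of characters the map $f \mapsto \widehat f$ is an involution. It commutes with the symplectic group. For a point set $\cX$, let $f_\cX(v) = q-1$ if $v=0$ or $\langle v\rangle \in \cX$, and $f_\cX(v)=-1$ otherwise. The following is a version of the self-duality criterion of \cite{FWX}.

\begin{lemma}\label{criterion}
The set $\cX$ is a $\theta_n$-ovoid of $\cW(2n+1,q)$ if and only if $\widehat{f_\cX} = -f_\cX$.
\end{lemma}
\begin{proof}
Write $f = f_\cX$ and let $g$ be a generator. Since $g = g^\perp$, the functions $f$ and $\widehat f$ have the same sum over the vectors of $g$. If $\widehat f=-f$, this sum is zero, that is, $q(1+(q-1)|g\cap\cX|) = q^{n+1}$. Hence $|g \cap \cX| = \theta_n$.

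Conversely, let $\cX$ be a $\theta_n$-ovoid. By \eqref{eq:char},
\[
q^{n+1}\widehat f(0) = q(1+(q-1)|\cX|)-q^{2n+2} = -(q-1)q^{n+1},
\]
and for $P = \langle v\rangle$ we get $q^{n+1}\widehat f(v) = q(1+q|\cX\cap P^\perp|-|\cX|) = -q^{n+1}f(v)$.
\end{proof}

We shall use models of $V$ of the following kind. Let $X$ be a space with a non-degenerate symmetric bilinear form $x \cdot y$, let $(S,\omega_S)$ be a symplectic space, and set
\begin{equation}\label{eq:model}
V = X\oplus X\oplus S, \qquad \omega((x,y,z),(x',y',z')) = x\cdot y'-y\cdot x'+\omega_S(z,z').
\end{equation}
For $x,u \in X$ and a function $\varphi$ on $S$, denote by $[x,u,\varphi]$ the function on $V$ which takes the value $\psi(u\cdot y)\varphi(z)$ at $(x,y,z)$ and vanishes at all vectors whose first component is not $x$.

\begin{lemma}\label{swap}
The transform of $[x,u,\varphi]$ is $[u,x,\widehat\varphi\,]$.
\end{lemma}
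\begin{proof}
Its value at $(x',y',z')$ is $\psi(x\cdot y')\,\widehat\varphi(z')\,|X|^{-1}\sum_y \psi((u-x')\cdot y)$.
\end{proof}

\subsection{$\theta_n$-ovoids of $\cW(2n+1,q)$ from blocks}\label{sub:blocks}

Let $Y$ be a totally isotropic subspace of vector dimension $n$. By Witt's theorem its choice is immaterial. A {\em cell} is a set $\langle Y^\perp,v\rangle\setminus Y^\perp$, where $v \notin Y^\perp$. There are $\theta_n$ cells, each of $(q-1)q^{n+2}$ vectors, and they partition $V\setminus Y^\perp$. A {\em block} on a set $\Omega$ of cells is a function $f\colon V\to\{0,-1,q-1\}$ such that
\begin{itemize}
\item the support of $f$ is the union of the cells in $\Omega$,
\item $f(bv)=f(v)$ for all $b\in\F_q^*$,
\item $\widehat f=-f$.
\end{itemize}
In this subsection we use \eqref{eq:model} with $X=\F_q^n$, $S=\F_q^2$, $\omega_S(z,z')=z_1z_2'-z_2z_1'$ and $Y=0\oplus X\oplus 0$. The cells are then the sets $\F_q^*x\times X\times S$, with $x \ne 0$.

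\begin{lemma}\label{glue}
Suppose that the set of all cells is partitioned into sets carrying blocks $f_1,\dots,f_k$. Then there is a $\theta_n$-ovoid $\cX$ such that $f_\cX=f_1+\dots+f_k$ outside $Y^\perp$.
\end{lemma}
\begin{proof}
Let $\varphi(0)=q-1$ and $\varphi(z)=-1$ for $z \in S \setminus\{0\}$. Then $\widehat\varphi=-\varphi$. By Lemma~\ref{swap}, the function $f_0=[0,0,\varphi]$, whose support is $Y^\perp$, satisfies $\widehat{f_0}=-f_0$. The sum $f_0+f_1+\dots+f_k$ has the form $f_\cX$, and Lemma~\ref{criterion} applies.
\end{proof}

Our first blocks are a projective version of the Maiorana--McFarland construction of self-dual bent functions, for which see \cite{CDPS}. For non-zero $x,u\in X$ and a function $h\colon S\to\F_q$ put
\[
f_{x,u,h}=\sum_{b,c\in\F_q^*}\bigl[\,bx,\ cu,\ z\mapsto\psi(bc\,h(z/b))\,\bigr].
\]
The support of this function is the cell of $x$. Its value at $(bx,by,bz)$ is $q-1$ if
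\begin{equation}\label{eq:cell}
u\cdot y+h(z)=0,
\end{equation}
and it is $-1$ otherwise.

\begin{lemma}\label{pair}
Let $x,u\in X$ be linearly independent, and let $h$ be a polynomial of degree two on $S$ whose quadratic part $h_2$ is anisotropic. Then $f_{x,u,h}$ extends to a block on the two cells of $x$ and $u$. If $q$ is even, every single cell also carries a block.
\end{lemma}
\begin{proof}
The polar form of $h_2$ is non-degenerate. So for each $z' \in S$ there are $z_0\in S$ and $h^*(z')\in\F_q$ such that
\[
h(z)+\omega_S(z,z')=h_2(z-z_0)+h^*(z') \quad\mbox{for all } z\in S.
\]
As $h_2$ takes every non-zero value $q+1$ times, $\sum_z\psi(ah_2(z))=-q$ for $a\ne0$. Hence the transform of $z \mapsto \psi(bc\,h(z/b))$ at $z'$ is
\[
q^{-1}\sum_z\psi\bigl(bc\,(h(z)+\omega_S(z,z'/c))\bigr)=-\psi(bc\,h^*(z'/c)).
\]
By Lemma~\ref{swap}, the transform of $f_{x,u,h}$ is $-f_{u,x,h^*}$. Since the transform is an involution, $f_{x,u,h}+f_{u,x,h^*}$ is a block.

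The computation is also valid for $u=x$. If $q$ is even, take an anisotropic form $h=z_1^2+z_1z_2+\delta z_2^2$. Then $h(z)+\omega_S(z,z')=h(z+z')+h(z')$, so $h^*=h$ and $f_{x,x,h}$ is a block.
\end{proof}

\begin{theorem}\label{first}
Let $q$ or $n$ be even. Split the cells into pairs, leaving one cell alone if $q$ is even. Then every choice of blocks as in Lemma~\ref{pair} yields a $\theta_n$-ovoid of $\cW(2n+1,q)$.
\end{theorem}
\begin{proof}
The number $\theta_n$ is odd if $q$ is even, and it is even if $q$ is odd and $n$ is even. So the splitting is possible and Lemma~\ref{glue} applies.
\end{proof}

\subsection{$\theta_n$-ovoids of $\cW(2n+1,q)$, $n$ odd, $q\equiv1\pmod 4$}\label{sub:odd}

In this subsection we construct a block on an odd number of cells. Up to Theorem~\ref{second} we assume $q\equiv1\pmod4$. We first find an odd number of lines that match in pairs at their points, in Lemmas~\ref{singer} and~\ref{double}. We then attach a cyclotomic class of a large field to each line.

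Let $\square$ be the set of non-zero squares of $\F_q$. We write $\chi$ for the quadratic character of $\F_q$ and of its extensions of odd degree. Consider the set
\[
\Delta=\{(0,0)\}\cup(\square\times\{0\})\cup(\{0\}\times\square)\subset\F_q^2.
\]
It is the well-known set of $q$ points determining $(q+3)/2$ directions, see \cite{R}. For $a=(a_1,a_2)\in\F_q^2$ put
\[
\kappa(a)=\sum_{\tau\in\Delta}\psi(-a\cdot\tau).
\]
If $\chi(a_1a_2)=-1$, then $\tau\mapsto a\cdot\tau$ is a bijection from $\Delta$ to $\F_q$, and so $\kappa(a)=0$. Call the other non-zero vectors {\em active}. They represent $(q+3)/2$ points of $\PG(1,q)$. Since $\kappa(0)=q$, Fourier inversion gives
\begin{equation}\label{eq:inv}
\frac1q\sum_{a\ {\rm active}}\kappa(a)\psi(a\cdot\tau)=
\begin{cases} q-1&\mbox{if }\tau\in\Delta,\\ -1&\mbox{if }\tau\notin\Delta.\end{cases}
\end{equation}
Let $\Gamma$ be the group generated by the interchange of the two coordinates and by the diagonal matrices with entries in $\square$. The function $\kappa$ is constant on the orbits of $\Gamma$.

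A {\em marked line} of an $\F_q$-space $W$ is an injective linear map $e\colon\F_q^2\to W$. It {\em uses} the point $\langle w\rangle$ if $w=e(a)$ with $a$ active. Two marked lines $e,e'$ {\em agree} at $\langle w\rangle$ if $w=e(a)=e'(a')$, where $a,a'$ are active and lie in the same $\Gamma$-orbit. These notions do not depend on the representative $w$. A family of marked lines is {\em balanced} if its members have distinct images and, at each point, the members using that point can be split into agreeing pairs.

\begin{lemma}\label{singer}
The space $\F_{q^3}$ has a balanced family of $q^2+q+1$ marked lines in which every point is used $(q+3)/2$ times.
\end{lemma}
\begin{proof}
Since $\sum_{\xi\in\F_{q^3}}\chi(\xi(\xi+1))=-1$, there are $(q^3-1)/2$ elements $\xi$ with $\chi(\xi(\xi+1))=-1$. Choose one outside $\F_q$. Replacing $\xi$ by $\xi+1$ changes $\chi(\xi)$ but not $\xi-\xi^q$, so we obtain $\xi \notin \F_q$ with $\chi(\xi)=\chi(\xi-\xi^q)$. Put $\beta=\xi^2$. Then $\beta\notin\F_q$ and, as $(q-1)/2$ is even,
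\[
\prod_{b\in\square}(1+b\beta)=1-\beta^{(q-1)/2}=(\xi-\xi^q)/\xi.
\]
This is a non-zero square and $|\square|$ is even. Hence $\chi(1+b\beta)$ takes each of the values $\pm1$ an even number of times as $b$ runs over $\square$.

For each point of $\PG(\F_{q^3})$ choose a representative $c$ that is a square, and put $e_c(a)=c(a_1+a_2\beta)$. The images are distinct, because a Singer group acts regularly on lines. Now let $w$ be a non-zero square. For each point of $\PG(1,q)$ there are a unique $c$ and a unique representative $a$ with $e_c(a)=w$, and this $a$ satisfies $\chi(a_1+a_2\beta)=1$. Thus $\langle w\rangle$ is used $(q+3)/2$ times. Two of the active vectors so obtained are $(a_1,0)$ and $(0,a_2)$ with $a_1,a_2\in\square$, and these lie in one $\Gamma$-orbit. The others have the form $a_1(1,b)$, one for each $b\in\square$. The orbit of such a vector is determined by $\chi(a_1)=\chi(1+b\beta)$, so they can be paired as well.
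\end{proof}

\begin{lemma}\label{double}
There are marked lines $e_1,\dots,e_N$ of a finite-dimensional space $W$, with $N$ odd and $N\le q^4/2$, such that every point is used either by none of them or by exactly two, which agree at that point.
\end{lemma}
\begin{proof}
Consider a balanced family in a space $W$ and a point $P=\langle w\rangle$ used more than twice. Let $e,e'$ be an agreeing pair at $P$, with images $U,U'$. After composing $e'$ with an element of $\Gamma$, we may assume that $e(a)=e'(a)=w$.

Identify $\F_q^2$ with the field $K=\F_{q^2}$, and take tensor products over $\F_q$. The assignments $x\otimes1\mapsto e(ax)$ and $1\otimes y\mapsto e'(ay)$ define an isomorphism from $K\otimes1+1\otimes K$ onto $U+U'$. Extend it to an injective linear map $E\colon K\otimes K\to W\oplus\F_q$ whose image meets $W$ exactly in $U+U'$. For $x,y\in K^*/\F_q^*$ define marked lines
\[
d_y(b)=E\left(\frac b{ay}\otimes y\right),\qquad d'_x(b)=E\left(x\otimes\frac b{ax}\right).
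\]
Their images form the two reguli of a hyperbolic quadric, and $d_1=e$, $d_1'=e'$. Moreover
\[
E(x\otimes y)=d_y(axy)=d'_x(axy).
\]
So the two marked lines through a point of the quadric either agree there, or neither uses that point.

Remove $e,e'$ from the family and add the other $2q$ lines of the quadric. The point $P$ loses one agreeing pair. At any other point of $\PG(U)\cup\PG(U')$ used by $e$ or $e'$, that line is replaced by one that agrees with it. The remaining points of the quadric lie outside $\PG(W)$, and each is used by one agreeing pair or not at all. No other point is affected. Hence the new family is balanced, and it has $2q-2$ more members.

Start from the family of Lemma~\ref{singer} and perform this step $(q-1)/4$ times at each of the original points. We obtain a family as required, with
\[
N=q^2+q+1+(2q-2)\,\frac{q^3-1}{4}.
\]
This number is odd, and it is at most $q^4/2$ since $q\ge5$.
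\end{proof}

The next lemma is a standard application of Weil's bound, of a kind familiar from the construction of difference families \cite{W}. The bound states that
\[
\Bigl|\sum_{t\in F}\eta_1(t-b_1)\cdots\eta_h(t-b_h)\Bigr|\le(h-1)|F|^{1/2}
\]
for non-trivial multiplicative characters $\eta_k$ and distinct elements $b_k$ of a finite field $F$, see \cite[Theorem 5.41]{LN}.

\begin{lemma}\label{weil}
Let $F$ be a finite extension of $\F_q$ and let $\pi\colon F^*\to A$ be a surjective homomorphism, where $|A|=D$. Let $w_1,\dots,w_M$ represent distinct points of $\PG(W)$ and let $\alpha_1,\dots,\alpha_M\in A$. If $|F|>M^2D^{2M}$, then there is an $\F_q$-linear map $\lambda\colon W\to F$ with $\lambda(w_k)\ne0$ and $\pi(\lambda(w_k))=\alpha_k$ for all $k$.
\end{lemma}
\begin{proof}
A random linear map $W\to F$ vanishes at some $w_k$ with probability at most $M/|F|<1$. Fix a map $\lambda_1$ that does not. For a random linear map $\lambda_0$, two of the ratios $\lambda_0(w_k)/\lambda_1(w_k)$ coincide with probability at most $M^2/|F|<1$. So we can choose $\lambda_0$ such that the linear polynomials $p_k(t)=\lambda_0(w_k)+t\lambda_1(w_k)$ have distinct roots.

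Let $F'$ be the complement in $F$ of the set of roots. The number of $t\in F'$ for which $\lambda=\lambda_0+t\lambda_1$ is as required equals
\[
D^{-M}\sum_{\eta_1,\dots,\eta_M}\ \sum_{t\in F'}\ \prod_{k=1}^M\eta_k\bigl(\alpha_k^{-1}\pi(p_k(t))\bigr),
\]
where the $\eta_k$ run over the characters of $A$. The inner sum is $|F|-M$ if all $\eta_k$ are trivial. Otherwise its absolute value is at most $M|F|^{1/2}$ by Weil's bound. So the double sum is at least $|F|-D^MM|F|^{1/2}>0$.
\end{proof}

Put
\[
j=q+2,\qquad s=jq^5,\qquad R=q^j,\qquad Q=q^s,\qquad L=\frac{q^q-1}{q-1}.
\]
Let $\mu\colon\F_Q^*\to\F_R^*$ be the norm. For $b\in\F_q^*$ we have $\mu(b)=b^{q^5}=b$. Since $q$ divides $s$, there is a surjective homomorphism $\nu\colon\F_Q^*\to\Z/L\Z$. From $\gcd(q^q-1,R-1)=q-1$ and $L\equiv1\pmod{q-1}$ we see that $L$ is coprime to $R-1$. Hence $\nu$ vanishes on $\F_q^*$, and $(\mu,\nu)$ maps $\F_Q^*$ onto $\F_R^*\times\Z/L\Z$. Note also that $L>q^4>N$.

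Let $\Tr$ be the trace from $\F_R$ to $\F_q$. Choose $\iota\in\F_{R^2}^*$ with $\iota^R=-\iota$ and put $c=\iota^2\in\F_R^*$. Make $S=\F_{R^2}$ a symplectic space over $\F_q$ by $\omega_S(z,z')=\Tr(\iota(zz'^R-z^Rz'))$. For $b\in\F_R^*$ let $\varphi_b(z)=\psi(\Tr(bz^{R+1}))$. We have $\sum_z\varphi_b(z)=-R$ and
\[
bz^{R+1}+\iota(zz'^R-z^Rz')=b(z-\iota z'/b)^{R+1}+(c/b)z'^{R+1}.
\]
Therefore
\begin{equation}\label{eq:gauss}
\widehat{\varphi_b}=-\varphi_{c/b}.
\end{equation}

\begin{lemma}\label{maps}
Let $e_1,\dots,e_N$ be as in Lemma~\ref{double}. There are $\F_q$-linear maps $\ell_1,\dots,\ell_N\colon W\to\F_R$ and $\lambda\colon W\to\F_Q$ such that, whenever $\langle w\rangle$ is used by $e_i$ and $e_{i'}$ with $i\ne i'$,
\begin{equation}\label{eq:match}
\lambda(w)\ne0,\qquad\nu(\lambda(w))=i+i',\qquad\ell_i(w)\,\ell_{i'}(w)=c\,\mu(\lambda(w))^2.
\end{equation}
\end{lemma}
\begin{proof}
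The conditions are unchanged when $w$ is multiplied by an element of $\F_q^*$. So fix one representative $w$ of each used point, and let $i<i'$ be the indices of the lines using it. We first require that $\chi(\ell_i(w))=1$ and $\chi(\ell_{i'}(w))=\chi(c)$. This puts $(q+3)/2\le q$ conditions on each of the maps $\ell_1,\dots,\ell_N$. As $q^24^q<R$, they can be met by Lemma~\ref{weil} with $\pi=\chi$. Then $\ell_i(w)\ell_{i'}(w)=c\rho_w^2$ for some $\rho_w\in\F_R^*$.

Now apply Lemma~\ref{weil} to $F=\F_Q$ and $\pi=(\mu,\nu)$, with the value $(\rho_w,i+i')$ prescribed at $w$. Here $M=N(q+3)/4\le q^5/4$ and $D=(R-1)L<q^{2q+2}$, so that $M^2D^{2M}<q^{(4q+6)M}<Q$.
\end{proof}

In the next proof, the quotient $y/x$ is used as in Dillon's partial spread functions \cite{D}.

\begin{prop}\label{odd}
If $n\ge2q^6$, there is a block on a set $\Omega$ of cells such that $|\Omega|$ is odd and $|\Omega|\le\theta_{n-1}$.
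\end{prop}
\begin{proof}
Since $s+j\le2q^6$, the integer $t=n+1-s-j$ is positive. Use the model \eqref{eq:model} with $S=\F_{R^2}$, where $X$ is the orthogonal sum of $\F_Q$, equipped with the trace form, and $\F_q^t$. Take $Y=0\oplus X\oplus S_0$, where $S_0\subset S$ is totally isotropic of dimension $j-1$. For $1\le i\le N$ let $C_i=\nu^{-1}(i)\subset\F_Q^*\subset X$. These sets are pairwise disjoint and invariant under $\F_q^*$. Define
\begin{equation}\label{eq:f}
f=\frac1q\sum_{i=1}^N\ \sum_{x\in C_i}\ \sum_{a\ {\rm active}}\kappa(a)\left[\,x,\ \frac{\lambda(e_i(a))}x,\ \varphi_{\ell_i(e_i(a))/\mu(x)^2}\right].
\end{equation}

First we determine the values of $f$. Given $(x,y,z)\in V$ with $x\in C_i$, there is a unique $\tau\in\F_q^2$ such that
\[
a\cdot\tau=\frac{\lambda(e_i(a))}x\cdot y+\Tr\left(\frac{\ell_i(e_i(a))\,z^{R+1}}{\mu(x)^2}\right)\quad\mbox{for all }a\in\F_q^2,
\]
because the right hand side is linear in $a$. By \eqref{eq:inv}, the value $f(x,y,z)$ is $q-1$ or $-1$ according as $\tau$ lies in $\Delta$ or not. Since $\mu$ is the identity on $\F_q^*$, the vector $\tau$ does not change when $(x,y,z)$ is multiplied by a non-zero scalar.

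Thus $f$ is invariant under scalars and its support is $(C_1\cup\dots\cup C_N)\times X\times S$. As $Y^\perp\subset0\oplus X\oplus S$, the support is the union of a set $\Omega$ of cells, and
\[
|\Omega|=N\cdot\frac{Q-1}{(q-1)L}\cdot q^{j-1}.
\]
This number is odd, because $N$, $s$ and $q$ are odd. As $t\ge1$, the support lies in a hyperplane through $Y^\perp$, whence $|\Omega|\le\theta_{n-1}$.

It remains to prove that $\widehat f=-f$. Consider the term of \eqref{eq:f} indexed by $(i,x,a)$ and put $w=e_i(a)$. Exactly one other line $e_{i'}$ uses $\langle w\rangle$. Write $w=e_{i'}(a')$ and $u=\lambda(w)/x$. The two lines agree at $\langle w\rangle$, so $\kappa(a')=\kappa(a)$. By \eqref{eq:match} we have $u\in C_{i'}$ and
\[
\frac{\ell_i(w)}{\mu(x)^2}\cdot\frac{\ell_{i'}(w)}{\mu(u)^2}=c.
\]
By Lemma~\ref{swap} and \eqref{eq:gauss}, the transform of the term indexed by $(i,x,a)$ is the negative of the term indexed by $(i',u,a')$. The map $(i,x,a)\mapsto(i',u,a')$ is an involution of the index set, and the result follows.
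\end{proof}

\begin{theorem}\label{second}
If $q\equiv1\pmod4$ and $n\ge2q^6$ is odd, then $\cW(2n+1,q)$ has a $\theta_n$-ovoid.
\end{theorem}
\begin{proof}
Take the block of Proposition~\ref{odd}. As $\theta_n$ is odd, the remaining cells can be split into pairs. Now apply Lemmas~\ref{pair} and~\ref{glue}.
\end{proof}

The congruence on $q$ cannot be dropped. This is a special case of \cite[Corollary 2.7]{Zou}, of which we include a short direct proof.

\begin{prop}[Zou]\label{parity}
If $q\equiv3\pmod4$ and $n$ is odd, then $\cW(2n+1,q)$ has no $\theta_n$-ovoid.
\end{prop}
\begin{proof}
Let $\cX$ be a $\theta_n$-ovoid and $f=f_\cX$. Use \eqref{eq:model} with $X=\F_q^{n+1}$ and $S=0$. Write $f=\sum_{x,u}k(x,u)[x,u,1]$, where $q^{n+1}k(x,u)=\sum_yf(x,y)\psi(-u\cdot y)$ is an algebraic integer. For $b\in\F_q^*$ we have
\[
k(u,x)=-k(x,u),\qquad k(bx,u/b)=k(x,u),\qquad k(x,-u)=\overline{k(x,u)},
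\]
where the first equality follows from Lemmas~\ref{criterion} and~\ref{swap}. In particular $k(x,bx)=0$. Since $f^2=(q-2)f+q-1$, Parseval's identity gives
\[
\sum_{x,u}|k(x,u)|^2=(q-1)(q^{n+1}-q+2),\qquad\sum_u|k(0,u)|^2=\sum_x|k(x,0)|^2=q-1.
\]
So the sum of $|k(x,u)|^2$ over the linearly independent pairs is $q(q-1)(q^n-1)$. The $4(q-1)$ maps sending $(x,u)$ to $(bx,\pm u/b)$ or to $(bu,\pm x/b)$ form a group, which acts freely on these pairs and preserves $|k|$. Hence $q^{2n+3}(q^n-1)/4$ is an algebraic integer. This contradicts $q^n\equiv3\pmod4$.
\end{proof}

\begin{cor}\label{cor:exist}
Let $q$ be any prime power and $n \ge 2$. If $q\equiv1\pmod4$ and $n$ is odd, assume that $n\ge2q^6$. Then $\cW(2n+1,q)$ has a $\theta_n$-ovoid if and only if $q$ is even, or $n$ is even, or $q\equiv1\pmod4$.
\end{cor}

\section{The isomorphism issue}\label{iso}

Two $m$-ovoids are {\em isomorphic} if a collineation preserving $\cW(2n+1,q)$ maps one to the other. To compare our examples with quadrics we need a standard fact.

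\begin{lemma}\label{unique}
Let $\Phi$ be a non-degenerate elliptic quadratic form in at least four variables. Every quadratic form $\Phi'$ with the same zeros is a scalar multiple of $\Phi$.
\end{lemma}
\begin{proof}
For $q=2$ the two forms are the same function. Let $q>2$ and write $\Phi=x_0x_1+\Phi_0(z)$. Then $\Phi'=x_0\,l(x_1,z)+\Phi_1(x_1,z)$ with $l$ linear. Comparing the solutions $x_0$ for given $(x_1,z)$, we find that $l=\gamma x_1$ and that $\Phi_1(1,z)=\gamma\Phi_0(z)$ for all $z$. The last equality is a polynomial identity, as the degrees are less than $q$.
\end{proof}

\begin{theorem}\label{many}
Suppose that $q$ is even, or $n$ is even, or $q\equiv1\pmod4$ and $n\ge2q^6$. Then $\cW(2n+1,q)$ has at least $q^{nq^{n-1}/2}$ distinct $\theta_n$-ovoids, and at least
\[
q^{\,nq^{n-1}/2-2n^2-5n-4}
\]
pairwise non-isomorphic ones. If $q>2$, some of them are not quadrics.
\end{theorem}
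\begin{proof}
In Theorem~\ref{first} or Theorem~\ref{second}, keep the block on an odd number of cells fixed, if there is one. Let $2B$ be the number of the other cells. In every case $2B\ge\theta_n-\theta_{n-1}=q^{n-1}$. These cells can be paired in $(2B)!/(2^BB!)\ge(B/2)^B$ ways. For each pair fix $x$, $u$ and $h_2$ in Lemma~\ref{pair}. This leaves $q^3$ choices for the function $h$. By \eqref{eq:cell}, the resulting $\theta_n$-ovoid determines both the pairing and the functions $h$. So we obtain at least $(Bq^3/2)^B\ge q^{nB}\ge q^{nq^{n-1}/2}$ distinct examples. The second bound follows because the collineation group of $\cW(2n+1,q)$ has order less than $q^{(n+1)(2n+3)+1}$.

Assume that one of these $\theta_n$-ovoids is the quadric $\Phi=0$. Take a pair of cells with data $x,u,h$, in the model of Subsection~\ref{sub:blocks}, and choose $y$ with $u\cdot y=1$. By \eqref{eq:cell} and the proof of Lemma~\ref{glue}, the vector $(ax,by,z)$ is a zero of $\Phi$ if and only if $ab+H(a,z)=0$, where $H$ is the homogenization of $h$. This is a non-degenerate elliptic form in four variables. By Lemma~\ref{unique}, the restriction of $\Phi$ to $S$ is proportional to $h_2$. If $q>2$, then $B\ge2$ and we may choose non-proportional forms $h_2$ for two of the pairs. The resulting $\theta_n$-ovoid is not a quadric.
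\end{proof}

\section{The quadrics that are $m$-ovoids of $\cW(2n+1,q)$}\label{quadrics}

Let $\Phi$ be a non-zero, possibly degenerate, quadratic form on $V$, and let $\cX$ be its quadric.

\begin{lemma}\label{elliptic}
If $\cX$ is an $m$-ovoid, then $\Phi$ is non-degenerate and elliptic, and $m=\theta_n$.
\end{lemma}
\begin{proof}
The form $\Phi$ has $q^{2n+1}+\varepsilon(q-1)q^{2n+1-t}$ zeros in $V$, where $1\le t\le n+1$. Here $\varepsilon=0$ if $\Phi$ has odd rank, and otherwise $\Phi$ has rank $2t$ and type $\varepsilon=\pm1$, see \cite[Section 6.2]{LN}. By \eqref{eq:char} this number is congruent to $1$ modulo $q^{n+1}+1$. Multiplying by $q$, we find that $q^{n+1}+1$ divides $(q-1)(1+\varepsilon q^{n+1-t})$. The latter is smaller in absolute value, so it is zero. Hence $\varepsilon=-1$ and $t=n+1$, and $m=\theta_n$ by \eqref{eq:char}.
\end{proof}

From now on $\Phi$ is non-degenerate and elliptic, with polar form $\beta(v,v')=\Phi(v+v')-\Phi(v)-\Phi(v')$. Define an invertible linear map $T$ by
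\[
\omega(v,v')=\beta(v,Tv').
\]
Then $\beta(v,Tv)=0$ and $\beta(Tv,v')=-\beta(v,Tv')$. Replacing $\Phi$ by $b\Phi$ replaces $T$ by $T/b$.

\begin{lemma}\label{similar}
The quadric $\cX$ is a $\theta_n$-ovoid if and only if $\Phi\circ T=\gamma\Phi$ for some $\gamma\in\F_q^*$. In this case $T^2=-\gamma$.
\end{lemma}
\begin{proof}
We have $f_\cX=\sum_{a\ne0}\psi(a\Phi)$ and $\sum_v\psi(a\Phi(v))=-q^{n+1}$ for $a\ne0$. Moreover
\[
a\Phi(v)+\omega(v,v')=a\Phi(v+Tv'/a)-\Phi(Tv')/a.
\]
Hence $\widehat{f_\cX}=-f_\cX\circ T$, and the first claim follows from Lemmas~\ref{criterion} and~\ref{unique}. The second follows from $\gamma\beta(v,v')=\beta(Tv,Tv')=-\beta(v,T^2v')$.
\end{proof}

For $q$ even, the maps $T$ that occur below are the identity and the involutions of type $a$ in the terminology of \cite{AS}. The analogous problem for Boolean quadratic forms and the dot product was solved by Hou \cite{Hou}.

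\begin{theorem}\label{classification}
The number of isomorphism classes of quadrics that are $m$-ovoids of $\cW(2n+1,q)$ is
\[
\begin{cases}
\lfloor n/2\rfloor+1&\mbox{if $q$ is even},\\
1&\mbox{if $q$ is odd and $n$ is even},\\
0&\mbox{if $q$ and $n$ are odd}.
\end{cases}
\]
For $q$ even the classes are represented, in suitable coordinates, by
\begin{equation}\label{eq:normal}
\Phi=\sum_{i=1}^nx_iy_i+z_1^2+z_1z_2+\delta z_2^2,\qquad
\omega=\beta+\sum_{i=1}^t(x_{2i-1}x'_{2i}+x_{2i}x'_{2i-1}),
\end{equation}
where $0\le t\le n/2$ and the form in $z_1,z_2$ is a fixed anisotropic form. For $q$ odd the class is that of the quadric arising from a Hermitian variety of $\PG(n,q^2)$.
\end{theorem}
\begin{proof}
Let $\cX$ be an $m$-ovoid. By Lemmas~\ref{elliptic} and~\ref{similar}, $\Phi$ is elliptic and $\Phi\circ T=\gamma\Phi$. By scaling $\Phi$ we can multiply $\gamma$ by any non-zero square.

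Let $q$ be odd. Since $\beta(v,Tv)=0$, every eigenvector of $T$ is singular. If $-\gamma$ were a square, $V$ would be the sum of two totally singular subspaces, which is impossible for an elliptic form. So we may assume that $-\gamma$ is a fixed non-square $\sigma$. Then $V$ is an $\F_{q^2}$-space on which $\sqrt\sigma$ acts as $T$, and $\Phi(\alpha v)=\alpha^{q+1}\Phi(v)$ for $\alpha\in\F_{q^2}$. If $\Phi(v)\ne0$, the subspace $\F_{q^2}v$ is non-degenerate and contains a vector with $\Phi=1$. Its orthogonal complement with respect to $\beta$ is $T$-invariant. By induction,
\[
V=\F_{q^2}^{\,n+1},\qquad\Phi(v)=\sum_i v_i^{q+1},\qquad Tv=\sqrt\sigma\,v.
\]
This determines the pair $(\Phi,\omega)$, and $\Phi$ is elliptic exactly when $n+1$ is odd. Conversely, for $n$ even these data define a non-degenerate alternating form $\omega$ and satisfy the condition of Lemma~\ref{similar}.

Let $q$ be even. We may assume that $\gamma=1$, so $T^2=1$. Put $A=T+1$. Then
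\begin{equation}\label{eq:A}
\Phi(Av)=\Phi(Tv)+\Phi(v)+\beta(v,Tv)
\end{equation}
vanishes for all $v$. Hence the image of $A$ is totally singular and has dimension at most $n$. Its dimension is the rank of the alternating form $(\omega+\beta)(v,v')=\beta(v,Av')$, so it is even, say $2t$. By the normal form of alternating forms, the image of $A$ has a basis $v_1,\dots,v_{2t}$ such that $\omega$ is given by \eqref{eq:normal} with $x_k=\beta(\cdot,v_k)$. By Witt's theorem, $x_1,\dots,x_{2t}$ extend to coordinates in which $\Phi$ is given by \eqref{eq:normal} as well.

Conversely, let $\Phi$ and $\omega$ be as in \eqref{eq:normal}, and write $\omega(v,v')=\beta(v,Tv')$. The image of $A=T+1$ lies in the totally singular subspace $x=z=0$, on which $A$ vanishes. So $T^2=1$ and $\omega$ is non-degenerate. By \eqref{eq:A} we have $\Phi\circ T=\Phi$, and Lemma~\ref{similar} applies. Finally, $T$ induces the product of the polarities of $\cX$ and of $\cW(2n+1,q)$. The fixed points of this projectivity form a subspace of codimension $2t$. Hence distinct values of $t$ give non-isomorphic examples.
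\end{proof}

In \eqref{eq:normal}, the value $t=0$ gives the polarizing quadric and $t=1$ gives the quadric of \cite[Theorem 2.6]{CeP}. For $q$ even, these two are therefore the only quadric $m$-ovoids precisely when $n\in\{2,3\}$.

\end{document}
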